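\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\OMC}{\textbf{OMC}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title{Rigidity for Optimal Markovian Couplings of Elliptic Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
A Markovian coupling is \emph{optimal} if it minimizes the tail probabilities of the coupling time among Markovian couplings, at all times simultaneously. Banerjee and Kendall classified the elliptic diffusions possessing Markovian \emph{maximal} couplings, and asked whether the weaker property of optimality also enforces geometric rigidity.

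We show that it does, with a larger list of examples. Optimal Markovian couplings exist from all pairs of points on Euclidean space, the sphere and hyperbolic space whenever the drift generates \emph{M\"obius transformations}, and on every \emph{rank-one symmetric space} whenever the drift generates isometries. There are no other examples in dimensions two and three. With the recently announced solution of the Blaschke conjecture, there are no other examples in any dimension among diffusions on compact manifolds, or among reversible diffusions with a stationary distribution. Any further example must be a contractible Ricci soliton without conjugate points whose coarse Ricci curvature depends only on distance.
\end{abstract}

\noindent\emph{Key words and phrases:} \textsc{Blaschke manifold; coarse Ricci curvature; cut locus; elliptic diffusion; Markovian coupling; M\"obius vectorfield; optimal coupling; reflection coupling; Ricci soliton; rigidity; symmetric space.}

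\section{Introduction}

A \emph{coupling} of two copies $X$, $Y$ of a Markov process is a construction of both on one probability space. If they agree from the \emph{coupling time} $\tau$ onwards, then the Aldous inequality
\[
\Prob[\tau>t]\quad\ge\quad\|\operatorname{Law}(X_t)-\operatorname{Law}(Y_t)\|_{TV}
\]
limits the speed at which they can be brought together. \emph{Maximal} couplings attain this bound for all $t$, but usually have to anticipate the future. In practice one works with \emph{Markovian} (co-adapted, immersion) couplings, for which the joint future, given the joint past, is again a coupling from the current positions.

Couplings that are both Markovian and maximal are well understood. For Euclidean Brownian motion the reflection coupling is the only one \cite{HS}, and on a manifold their existence requires a reflection symmetry \cite{Ku}. Banerjee and Kendall \cite{BK} proved that an elliptic diffusion has such couplings from an open set of pairs exactly when its state space is $\R^d$, $\Sph^d$ or $\Hyp^d$ and its drift generates isometries or Euclidean similarities. For all other diffusions, the natural question is whether there is at least a \emph{best} Markovian coupling.

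\begin{defn}
A Markovian coupling is \emph{optimal} if, for every $t>0$, it minimizes $\Prob[\tau>t]$ among Markovian couplings with the same starting points. A diffusion satisfies {\OMC} if it has an optimal Markovian coupling from every pair of points.
\end{defn}

The concluding section of \cite{BK} poses the rigidity problem for optimal Markovian couplings. Such couplings are known for particular processes: random walk on the hypercube \cite{CJ}, Brownian motion with its local time \cite{K15}, and certain L\'evy processes \cite{KMM}. They fail to exist for the Kolmogorov diffusion \cite{BK16}, and the Kendall--Cranston coupling \cite{K86,Cr} need not maximize the coupling probability \cite{KS}. We know of no earlier classification for elliptic diffusions.

We keep the standing assumptions of \cite{BK}. The state space is a connected complete Riemannian manifold $(M,g)$ of dimension $d$, the generator is $\cL=\frac12\Delta+\bb$ for a smooth vectorfield $\bb$, and the diffusion does not explode. Regard each \emph{model space} $\R^d$, $\Sph^d$, $\Hyp^d$ (up to scale) conformally as an open subset of $\Sph^d$. A \emph{M\"obius vectorfield} is the restriction of a generator of the M\"obius group of $\Sph^d$. On $\R^d$ these are the vectorfields
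\[
c+Tx+\lambda x+2\langle a,x\rangle x-|x|^2a\qquad(T\text{ skew-symmetric}).
\]
On $\Sph^d$ and $\Hyp^d$ they are sums of a Killing vectorfield and the gradient of an ambient linear function.

Section \ref{sec:exist} shows that {\OMC} holds for all one-dimensional diffusions, and in the following two cases.
\begin{itemize}
\item[(i)] $M$ is a model space and $\bb$ is a M\"obius vectorfield.
\item[(ii)] $M$ is a rank-one symmetric space (a sphere, or a real, complex, quaternionic or octonionic projective or hyperbolic space) and $\bb$ is a Killing vectorfield.
\end{itemize}
For example, reflection is optimal for the von Mises--Fisher diffusion on the sphere, although by \cite{BK} it is not in general maximal.

Section \ref{sec:rigid} proves the converse (Theorem \ref{thm:main}). \emph{For $d\ge2$, conditions (i) and (ii) exhaust {\OMC} if $d\le3$, or $M$ is locally symmetric, or $M$ is compact, or the diffusion is reversible with a stationary distribution.} In particular flat tori and compact hyperbolic manifolds of dimension at least two fail {\OMC}. One narrowly constrained non-compact alternative remains for $d\ge4$; we have neither an example of it nor a proof that it is empty. The last two of the four cases use a preprint proving the Blaschke conjecture \cite{OAI}. Without it, they acquire the extra alternative that the universal cover is a counterexample to that conjecture.

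The method differs from that of \cite{BK}, since there is no longer an interface determined by heat kernels. Optimality at very short times identifies the coupling. The value function must then solve an overdetermined linear system, whose compatibility conditions constrain the curvature and the drift. A boundary-layer analysis at the cut locus controls the topology.

\subsection{Optimal Markovian couplings: general properties}

A coupling $Z=(X,Y)$ is Markovian precisely when $X$ and $Y$ both solve the martingale problem for $\cL$ in their joint filtration. They can be kept together once they meet, so we take $\tau$ to be the first meeting time. For smooth $F$ the drift of $F(Z_t)$ is $L^{Q_t}F(Z_t)$, where
\[
L^QF\quad=\quad\cL_xF+\cL_yF+\langle Q,\nabla_y\nabla_xF\rangle .
\]
Here $Q_t:T_{X_t}M\to T_{Y_t}M$ is the density of the covariation, a linear map of norm at most $1$.

For $k>0$ and $z=(x,y)$, let $\phi_k(z)$ be the supremum of $\E[e^{-2k^2\tau}]$ over Markovian couplings from $z$. An optimal coupling attains this supremum for every $k$. The Markovian couplings from $z$ form a weakly compact set depending upper semicontinuously on $z$, the class is stable under conditioning and concatenation, and $e^{-2k^2\tau}$ is upper semicontinuous. The dynamic programming principle (\cite{ENJ}, \cite[Chapter 12]{SV}) therefore gives the following.

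\begin{lem}\label{lem:dpp}
The function $\phi_k$ is upper semicontinuous. The process $e^{-2k^2(t\wedge\tau)}\phi_k(Z_{t\wedge\tau})$ is a supermartingale under every Markovian coupling and a martingale under an optimal one. Optional stopping applies.
\end{lem}

If $Q$ is a smooth field of linear isometries on an open set of pairs of distinct points, then $L^Q$ generates a coupling given by a smooth stochastic differential equation. Hence on that set
\begin{equation}\label{eq:super}
L^Q\phi_k\quad\le\quad2k^2\phi_k\qquad\text{in the sense of distributions.}
\end{equation}
Equality holds if the process in Lemma \ref{lem:dpp} is locally a martingale for this coupling from every starting point.

Let $\rho=\dist(x,y)$, and let $\Omega$ be the open set of pairs of distinct points that are not cut points of each other. On $\Omega$ put
\[
n=\nabla_x\rho,\qquad n'=\nabla_y\rho,\qquad B=-\nabla_y\nabla_x\rho .
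\]
The map $B$ kills $n$ and takes $n^\perp$ bijectively to $n'^\perp$. Indeed $B=(A(\rho)^\top)^{-1}$ on $n^\perp$, where $A$ is the Jacobi tensor along the geodesic from $x$ with $A(0)=0$, $A'(0)=I$. Let $Q_*$ be the isometry with $Q_*n=n'$ and $B=Q_*|B|$. We call the diffusion generated by $L=L^{Q_*}$ the \emph{canonical coupling}. It reflects radially and minimizes the drift of the distance:
\begin{equation}\label{eq:beta}
\beta\;:=\;L\rho\;=\;\min_QL^Q\rho\;=\;\cL_x\rho+\cL_y\rho-\|B\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. This minimization is due to Veysseire \cite{Ve}, who showed that $-\beta/\rho$ is the coarse Ricci curvature of the diffusion. On model spaces, $Q_*$ is the differential of the reflection in the hypersurface bisecting $x$ and $y$, and it extends smoothly to antipodal pairs.

\section{Optimal Markovian couplings on symmetric spaces}\label{sec:exist}

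\subsection{M\"obius drifts}

Let $M\subseteq\Sph^d$ be a model space, and let $\cB$ be the family of open round balls of $\Sph^d$, including the empty set, the whole sphere and complements of points. The following lemma uses the two-point symmetrization of \cite{BT}. The random balls to which it leads resemble the evolving sets of \cite{MP}.

\begin{lem}\label{lem:polar}
Let $U\in\cB$, $h>0$, and let $P_h$ be the Brownian semigroup of $M$. There are $U_r\in\cB$, $0<r<1$, with $U_r\cap M=\{P_h1_U>r\}$. Every coupling of Brownian motions from $x,y\in M$ satisfies
\[
\E\,|1_U(X_h)-1_U(Y_h)|\quad\ge\quad\int_0^1|1_{U_r}(x)-1_{U_r}(y)|\,dr ,
\]
and the reflection coupling gives equality.
\end{lem}

\begin{proof}
Trivial cases aside, the boundary of $U\cap M$ is a geodesic sphere, hyperplane, horosphere or equidistant hypersurface. The signed distance of Brownian motion from this boundary is a one-dimensional diffusion, so $P_h1_U$ is a monotone function of that distance. Parallel hypersurfaces are again parts of round spheres, which gives the $U_r$. The right-hand side equals $|P_h1_U(x)-P_h1_U(y)|$, whence the inequality.

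The reflection exchanging $x$ and $y$ extends to an inversion $\mathcal R$ of $\Sph^d$. After a M\"obius transformation $\mathcal R$ is an equatorial reflection. Then $1_U-1_U\circ\mathcal R$ is nonnegative on the hemisphere containing the centre of $U$, and nonpositive on the other. Under reflection coupling $X$ stays on one side of the mirror until $\tau$, so $1_U(X_h)-1_U(Y_h)$ has a fixed sign and equality holds.
\end{proof}

\begin{thm}\label{thm:mobius}
Let $M$ be a model space. Suppose that $\bb$ is a M\"obius vectorfield, or that $d=1$ and $\bb$ is arbitrary. Then the reflection coupling is optimal from every pair of points.
\end{thm}

\begin{proof}
If $M=\R$ we may assume by localization that $\bb$ has compact support. In every case the flow $\Upsilon_h$ of $\bb$ is then defined on $\Sph^d$ and preserves $\cB$.

Fix $t>0$ and a continuous $f:M\to[0,1]$ whose superlevel sets are traces of members of $\cB$. Put $h=t/N$. Define a Markov chain $U^0,U^1,\dots$ in $\cB$ by taking $U^0\cap M=\{f>r_0\}$ and $U^{j+1}=(\Upsilon_h^{-1}U^j)_{r_{j+1}}$, with independent uniform variables $r_j$. For $x,y\in\Sph^d$ set
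\[
V_j(x,y)\quad=\quad\E\,|1_{U^j}(x)-1_{U^j}(y)|\quad\in\quad[0,1].
\]
Then $V_0=|f(x)-f(y)|$ on $M\times M$. By Lemma \ref{lem:polar}, for every coupling of Brownian motions from $x,y\in M$,
\begin{equation}\label{eq:step}
V_{j+1}(x,y)\quad\le\quad\E\,V_j(\Upsilon_hX_h,\Upsilon_hY_h),
\end{equation}
with equality for reflection.

Consider the splitting scheme which alternates Brownian motion for time $h$ with the map $\Upsilon_h$. Write the diffusion as the solution of a smooth Stratonovich equation. In any Markovian coupling, after extending the probability space, $X$ and $Y$ solve this equation with drivers that are Brownian in a common filtration. Use the same drivers for two copies of the scheme. Splitting schemes for smooth equations converge in probability, uniformly up to the exit time from any compact set \cite{BGR}. In particular the schemes leave $M$ within $N$ steps with probability tending to $0$. Iterating \eqref{eq:step} and using $V_j\le1$ gives
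\[
\limsup_{N\to\infty}V_N(x,y)\quad\le\quad\E\,|f(X_t)-f(Y_t)| .
\]
If instead each Brownian step is reflection-coupled, we obtain the splitting scheme for the reflection coupling of the diffusions, whose equation is smooth off the diagonal. Write $\E^*$ for that coupling. Equality in \eqref{eq:step} and $V_j\ge0$ give
\[
\liminf_{N\to\infty}V_N(x,y)\quad\ge\quad\E^*\big[\,|f(X_t)-f(Y_t)|\,;\,\tau>t\big].
\]
Hence reflection minimizes $\E|f(X_t)-f(Y_t)|$.

Apply this to a multiple of the heat kernel $p_\eps(\cdot,w)$, which decreases radially, and integrate over $w$. As $\eps\downarrow0$, the bounded functions $\frac12\int|p_\eps(x,w)-p_\eps(y,w)|\,dw$ converge to $1_{\{x\ne y\}}$. Therefore $\Prob[\tau>t]\ge\Prob^*[\tau>t]$.
\end{proof}

\subsection{Rank-one symmetric spaces}

Write $R_v=R(\cdot,v)v$ for the Jacobi operator on $v^\perp$. The next proof is a verification argument with concave functions of distance, in the tradition of \cite{Ch,HS}.

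\begin{thm}\label{thm:rankone}
If $M$ is a rank-one symmetric space and $\bb$ is a Killing vectorfield, then {\OMC} holds.
\end{thm}

\begin{proof}
As in \cite{BK}, composing with the inverse flow of $\bb$ reduces matters to $\bb=0$. The operator $R_v$ is parallel along geodesics, and its eigenvalues $\lambda_i$ do not depend on the unit vector $v$. So \eqref{eq:beta} becomes
\begin{equation}\label{eq:symbeta}
\beta\quad=\quad-\sum_i\sqrt{\lambda_i}\,\tan\big(\sqrt{\lambda_i}\,\rho/2\big).
\end{equation}
This is a concave function on $(0,D)$, where $D\le\infty$ is the diameter. Let $r_t$ be the diffusion with generator $2\partial_r^2+\beta\partial_r$, absorbed at $0$. For real projective space it is reflected at $D$. For the other compact spaces $\beta\sim-2\ell/(D-r)$ with an integer $\ell\ge1$, and $D$ is an entrance boundary.

Let $f$ be smooth, concave and nondecreasing, linear near $f(0)=0$, and equal to $1$ beyond a small distance. Put $w(t,r)=\E_r[f(r_t)]$, so that $w'\ge0$. Near a finite $D$ the generator is the radial part of twice a Euclidean Laplacian, plus a bounded first-order term. By parabolic regularity $w'(t,D)=0$, and $w(t,\rho(\cdot))$ is of class $C^{1,2}$ across the cut locus. The function $u=w''$ satisfies
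\[
\partial_tu\quad=\quad2u''+\beta u'+2\beta'u+\beta''w' ,
\]
where $\beta''w'\le0$ and $\beta'$ is bounded above. Also $u\le0$ initially, $u=0$ at $r=0$, and $u\le0$ at a finite $D$ because $w$ is nondecreasing. If $D=\infty$ then $u$ is locally bounded in time, uniformly in $r$. The maximum principle gives $w''\le0$.

Consequently, for every $Q$,
\[
L^Qw(t,\rho)\;=\;(1+\langle Qn,n'\rangle)\,w''+w'L^Q\rho\;\ge\;2w''+\beta w'\;=\;\partial_tw ,
\]
and the inequality $L^Qw\ge\partial_tw$ extends to the cut locus by continuity. So $\E f(\rho(Z_{t\wedge\tau}))\ge w(t,\rho)$ for every Markovian coupling. Letting $f\to1_{(0,\infty)}$ gives $\Prob[\tau>t]\ge\Prob_\rho[r_t>0]$.

It remains to find a Markovian coupling whose distance process is $r_t$. When $D$ is not reached, the canonical coupling does this from $\Omega$, and weak limits cover starting pairs on the cut locus. On real projective space, follow the canonical coupling until its geodesic has length $D+\eps$, switch to the complementary geodesic of length $D-\eps$, and repeat. The distance converges in law to $r_t$ as $\eps\downarrow0$, so any weak limit point will do.
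\end{proof}

\section{Optimal Markovian couplings for manifolds}\label{sec:rigid}

Throughout this section $d\ge2$.

\subsection{The canonical coupling}

Parametrize $\Omega$ by the midpoint $m$, a unit vector $v\in T_mM$ and the distance:
\[
x=\exp_m(\rho v/2),\qquad y=\exp_m(-\rho v/2).
\]
Adjoining $\rho=0$ gives a manifold with boundary $\widehat\Omega$. In expansions, $O(\rho^j)$ denotes $\rho^j$ times a smooth function on $\widehat\Omega$. For $\xi\in T_xM$ write $\xi^\pm=(\xi,\pm Q_*\xi)$. Then $n^+=2\partial_\rho$, while $n^-$ generates the geodesic flow of $(m,v)$.

Let $S$ be the isometric polar factor of $-\nabla_y\nabla_x(\rho^2/2)$. It agrees with $Q_*$ on $n^\perp$ and has $Sn=-n'$. It is smooth across the diagonal, where it is the identity. Thus $L^S$ is built from smooth vectorfields tangent to the diagonal, and acts on the diagonal as $\cL$. Such vectorfields lift smoothly to $\widehat\Omega$, tangentially to the boundary. Since
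\begin{equation}\label{eq:LS}
L\quad=\quad L^S+2\partial_\rho^2-\tfrac12(n^-)^2 ,
\end{equation}
the operator $L$ is smooth on $\widehat\Omega$. It obeys the product rule
\begin{equation}\label{eq:product}
L\big(f(\rho)F\big)\quad=\quad fLF+f'(\beta F+4\partial_\rho F)+2f''F .
\end{equation}

The function $\rho\beta=L^S(\rho^2/2)$ is smooth across the diagonal, vanishes there, and is symmetric in $x,y$. The same is therefore true of
\[
G(m,v,\rho)\;=\;\frac14\int_0^\rho\beta(m,v,r)\,dr\;\sim\;\sum_{j\ge1}G_j(m,v)\,\rho^{2j}.
\]
Put $\Ric_\bb(v,v)=\Ric(v,v)-2\langle\nabla_v\bb,v\rangle$. We claim that, along the geodesic $\gamma$ joining $y$ to $x$,
\begin{equation}\label{eq:expansion}
\beta\quad=\quad-\frac12\int_\gamma\Ric_\bb(\dot\gamma,\dot\gamma)-\frac{\rho^3}{24}\tr R_v^2+O(\rho^4).
\end{equation}
Indeed $A(\rho)=\rho I-\rho^3R_v/6+O(\rho^4)$ in a parallel frame. So on $n^\perp$ the map $Q_*$ is parallel transport up to $O(\rho^3)$, and replacing it by parallel transport changes $\beta$ by $O(\rho^5)$. The driftless part of $\beta$ then becomes $\frac12\int\tr\mathcal J''=-\frac12\int\tr(R_{\dot\gamma}\mathcal J)$, where $\mathcal J$ is the Jacobi tensor equal to $I$ at $s=\pm\rho/2$. Substituting $\mathcal J(s)=I+\frac12(\rho^2/4-s^2)R_v+O(\rho^3)$ gives \eqref{eq:expansion}.

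Define smooth functions $a_j$ on $\widehat\Omega$ by $a_0=e^{-G}$ and
\begin{equation}\label{eq:transport}
4\partial_\rho a_{j+1}+\beta a_{j+1}=La_j,\qquad a_{j+1}=0\ \text{ at }\rho=0 .
\end{equation}
By \eqref{eq:product},
\begin{equation}\label{eq:wkb}
(L-2k^2)\Big(e^{-k\rho}\sum_{j\le N}a_jk^{-j}\Big)\quad=\quad k^{-N}e^{-k\rho}La_N .
\end{equation}

\subsection{Structure of the coupling}

Put $\psi_k=e^{-k\rho-G}$, and for $\|Q\|\le1$ define
\[
e(Q)\quad=\quad(1-\langle Qn,n'\rangle)+(\|B\|_1-\langle Q,B\rangle).
\]
Both terms are nonnegative, and $e(Q)=0$ only for $Q=Q_*$.

\begin{lem}\label{lem:deficit}
On each compact subset of $\widehat\Omega$ there is a constant $C$ such that, for $k\ge2$, $\rho>0$ and $\|Q\|\le1$,
\[
|(2k^2-L)\psi_k|\le C\psi_k,\qquad(2k^2-L^Q)\psi_k\ge(k\,e(Q)-C)\psi_k .
\]
\end{lem}

\begin{proof}
The first bound is \eqref{eq:wkb} with $N=0$. Next,
\[
\psi_k^{-1}\nabla_y\nabla_x\psi_k\;=\;(kn'+\nabla_yG)\otimes(kn+\nabla_xG)+kB-\nabla_y\nabla_xG .
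\]
With $\eps=1-\langle Qn,n'\rangle$ we have $|Qn-n'|^2\le2\eps$ and $|Q^\top n'-n|^2\le2\eps$. Pairing the display with $Q_*-Q$ therefore gives
\[
\psi_k^{-1}(L-L^Q)\psi_k\;\ge\;k^2\eps-Ck\sqrt\eps+k(\|B\|_1-\langle Q,B\rangle)-C .
\]
Finally $Ck\sqrt\eps\le\frac12k^2\eps+\frac12C^2$.
\end{proof}

For $z_0=(x,y)$ let $\Sigma(z_0)$ be the set of pairs $(\gamma(s),\gamma(\rho-s))$, where $0\le s\le\rho/2$ and $\gamma$ is a unit-speed minimal geodesic from $x$ to $y$.

\begin{lem}\label{lem:local}
Let $K\subset M\times M$ be compact and disjoint from $\Sigma(z_0)$. There is $\delta>0$ such that, for all large $k$, all Markovian couplings from points $z$ near $z_0$, and all stopping times $\sigma$,
\[
\E\big[e^{-2k^2\sigma}(\phi_k+e^{-k\rho})(Z_\sigma)\,;\,Z_\sigma\in K\big]\quad\le\quad e^{-k(\rho(z)+\delta)} .
\]
\end{lem}

\begin{proof}
Let $T_r$ be the time at which one copy of the diffusion first reaches distance $r$ from its starting point. Laplacian comparison, applied to an exponential of that distance, gives $\E[e^{-2k^2T_r}]\le e^{-2kr+o(k)}$ locally uniformly. By time $\tau$ one of the copies has moved a distance $\rho/2$, so $\phi_k\le e^{-k\rho+o(k)}$ locally uniformly. Cover $K$ by finitely many small sets. Up to an arbitrarily small error in the exponent, a set around $(p,q)$ contributes at most
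\[
\exp\Big(-k\big[2\max\{\dist(x,p),\dist(y,q)\}+\dist(p,q)\big]\Big).
\]
The quantity in square brackets exceeds $\rho(z_0)$ unless $(p,q)\in\Sigma(z_0)$.
\end{proof}

A \emph{simple cut pair} is a pair joined by exactly two minimal geodesics, along neither of which its points are conjugate. Near such a pair $\rho=\min(\rho_1,\rho_2)$ for two smooth branches of the length. Each branch has its own objects $n_i$, $n_i'$, $Q_i$, $\psi^{(i)}_k$, and Lemma \ref{lem:deficit} applies to each.

\begin{lem}\label{lem:asymp}
As $k\to\infty$ we have $\phi_k=\psi_k(1+O(1/k))$, locally uniformly on $\Omega$. Near a simple cut pair, $e^{k\rho}\phi_k$ is bounded above and below by positive constants independent of large $k$.
\end{lem}

\begin{proof}
For $z_0\in\Omega$, choose a bounded open neighbourhood $W$ of $\Sigma(z_0)$ whose closure lies in the union of $\Omega$ and the diagonal. Put $k_\pm=k\pm C'/k$. If $C'$ is large, Lemma \ref{lem:deficit} gives on $W$
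\begin{equation}\label{eq:barriers}
(2k^2-L^Q)\psi_{k_-}\ge\psi_{k_-}\quad\text{for all }Q,\qquad(2k^2-L)\psi_{k_+}\le0 .
\end{equation}
Both functions equal $1$ on the diagonal. Apply It\^o's formula until $Z$ meets the diagonal or leaves $W$, using an arbitrary coupling for $\psi_{k_-}$ and the canonical coupling for $\psi_{k_+}$. By Lemmas \ref{lem:dpp} and \ref{lem:local} the contributions from $\partial W$ are exponentially negligible. Near $z_0$ this gives $\psi_{k_+}\le\phi_k\le\psi_{k_-}$ up to such errors, proving the first claim.

If $z_0$ is a simple cut pair, stop instead on leaving a small ball $W$ about $z_0$. The set $\partial W\cap\Sigma(z_0)$ is a compact subset of $\Omega$, near which the first claim applies. The rest of $\partial W$ is negligible by Lemma \ref{lem:local}. For the upper bound, compare $\phi_k$ with a constant multiple of $\psi^{(1)}_{k_-}+\psi^{(2)}_{k_-}$. For the lower bound, use the coupling $Q_i$ of the shorter branch and compare with a constant multiple of $\psi_{k_+}^{(i)}$.
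\end{proof}

For $\eta\perp n$ define the second-order operator
\[
\cC_\eta F\quad=\quad\nabla^2F\big((n,0),(0,Q_*\eta)\big)-\nabla^2F\big((\eta,0),(0,n')\big).
\]
Since $\cC_\eta\rho=0$, it satisfies
\begin{equation}\label{eq:Cproduct}
\cC_\eta\big(f(\rho)F\big)\quad=\quad f\,\cC_\eta F-f'\,\eta^-F .
\end{equation}

\begin{thm}\label{thm:forced}
An optimal Markovian coupling has $Q_s=Q_*(Z_s)$ for almost all $s<\tau$ with $Z_s\in\Omega$. If {\OMC} holds then, as distributions on $\Omega$,
\begin{equation}\label{eq:system}
L\phi_k=2k^2\phi_k,\qquad\cC_\eta\phi_k=0\qquad\text{for all $k>0$ and all smooth fields }\eta\perp n .
\end{equation}
\end{thm}

\begin{proof}
Take compact sets $K_0\subset K_1\subset\Omega$ with $K_0$ in the interior of $K_1$. Fix $s$ and $T$, and let $H=\{s<\tau,\ Z_s\in K_0\}$. On $H$, let $\sigma$ be the earlier of $s+T/k^2$ and the first exit from $K_1$ after $s$. Off $H$, let $\sigma=s$ and interpret the following ratio as $1$. By Lemmas \ref{lem:dpp} and \ref{lem:asymp},
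\[
\E\big[e^{-2k^2(\sigma-s)}\psi_k(Z_\sigma)/\psi_k(Z_s)\big]\quad\ge\quad1-C/k ,
\]
where $C$ depends only on $K_1$. By It\^o's formula and Lemma \ref{lem:deficit}, the random variable here is at most
\[
N_k\exp\Big(CT/k^2-k\int_s^\sigma e(Q_r)\,dr\Big).
\]
Here $N_k$ is the stochastic exponential of a martingale with bracket at most $CT$. It has conditional mean $1$ given the past at time $s$, and is bounded in $L^2$ uniformly in $k$. The function $e$ is bounded over $K_1$, and $e^{-a}\le1-a/2$ on $[0,1]$. Hence
\[
\limsup_{k\to\infty}\ \E\Big[N_k\,k^2\int_s^\sigma e(Q_r)\,dr\Big]\quad\le\quad2C .
\]
For almost every $s$, Lebesgue differentiation shows that $k^2\int_s^\sigma e(Q_r)\,dr\to T\,e(Q_s)1_H$ almost surely and boundedly. Therefore $T\,\E[e(Q_s)1_H]\le2C$. As $T$ is arbitrary, the first claim follows.

Under {\OMC}, the optimal coupling from each point of $\Omega$ is thus the $L$-diffusion until it leaves $\Omega$. Lemma \ref{lem:dpp} gives the first equation in \eqref{eq:system}. Together with \eqref{eq:super}, it shows that $(L^Q-L)\phi_k\le0$ for every smooth field of isometries $Q$. Take $Q=Q_*\exp\big(\theta(n\otimes\eta-\eta\otimes n)\big)$, test against a nonnegative function, and differentiate at $\theta=0$. This gives $\cC_\eta\phi_k=0$.
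\end{proof}

\begin{cor}\label{cor:formal}
Under {\OMC}, the formal series $\Phi=e^{-k\rho}\sum_ja_jk^{-j}$ satisfies both equations in \eqref{eq:system}. In particular
\begin{equation}\label{eq:two}
\eta^-G=0,\qquad\eta^-a_1+\cC_\eta a_0=0 .
\end{equation}
\end{cor}

\begin{proof}
Apply It\^o's formula and \eqref{eq:wkb} under the canonical coupling, stopped as in the first part of Lemma \ref{lem:asymp}. By \eqref{eq:barriers}, $\E\int_0^\sigma e^{-2k^2t}e^{-k\rho(Z_t)}dt\le Ce^{-k\rho(z)}$. It follows that $e^{k\rho}\phi_k=\sum_{j\le N}a_jk^{-j}+O(k^{-N})$ locally uniformly, for every $N$. By \eqref{eq:Cproduct}, $(\cC_\eta+k\eta^-)(e^{k\rho}\phi_k)=0$. Test against a fixed smooth function and compare powers of $k$.
\end{proof}

\subsection{Curvature and drift}

From now on assume {\OMC}. A function on $M$ is \emph{concircular} if its Hessian is at each point a multiple of $g$.

\begin{lem}\label{lem:concircular}
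Let $j\ge1$, and suppose that $G_1,\dots,G_{j-1}$ are constant. Then $G_j$ and $G_{j+1}$ depend only on $m$, and $G_j$ is concircular.
\end{lem}

\begin{proof}
Identify vectors along the geodesic by parallel transport. The displacement $\eta^-$ generates a Jacobi field with end values $\eta$ and $-\eta+O(\rho^2)$. At the midpoint this field is $O(\rho^2)$ and has derivative $2\eta/\rho+O(\rho)$. So $\eta^-$ fixes $\rho$, moves $m$ with velocity $O(\rho^2)$, and turns $v$ with velocity $2\eta/\rho+O(\rho)$. The terms of order $\rho^{2j-1}$ and $\rho^{2j+1}$ in $\eta^-G=0$ now show that $G_j$ and $G_{j+1}$ do not depend on $v$.

Put $\mu=G_j$ and $h=a_1/a_0$, and let $(\eta_i)$ be an orthonormal basis of $n^\perp$. By \eqref{eq:transport},
\[
4\partial_\rho h\quad=\quad-LG+2(\partial_\rho G)^2+\tfrac12\sum_i(\eta_i^+G)^2 .
\]
Here $\eta_i^+G=O(\rho^{2j})$, and \eqref{eq:LS} gives $L\mu=\cL\mu-\frac12\nabla^2\mu(v,v)+O(\rho)$. Using \eqref{eq:product} and $\beta=4\partial_\rho G$, we find smooth functions $h_0,h_1$ such that
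\[
h\;=\;h_0(\rho)+\rho^{2j-1}h_1(m,\rho)+\frac{\nabla^2\mu(v,v)}{8(2j+1)}\rho^{2j+1}+O(\rho^{2j+2}).
\]
Therefore
\[
\eta^-h\quad=\quad\frac{\nabla^2\mu(v,\eta)}{2(2j+1)}\,\rho^{2j}+O(\rho^{2j+1}).
\]
On the other hand, \eqref{eq:two} gives $\eta^-h=\cC_\eta G-\frac12(\eta^+G)(n^-G)$, and the last term is $O(\rho^{4j})$. On the diagonal the mixed Hessian of $\mu(m(x,y))$ is $\frac14\nabla^2\mu$, so $\cC_\eta\mu=\frac12\nabla^2\mu(v,\eta)+O(\rho)$. By \eqref{eq:Cproduct},
\[
\eta^-h\quad=\quad\tfrac12\nabla^2\mu(v,\eta)\,\rho^{2j}+O(\rho^{2j+1}).
\]
The two coefficients differ, so $\nabla^2\mu(v,\eta)=0$ whenever $\eta\perp v$.
\end{proof}

Take $j=1$ and use \eqref{eq:expansion}. We obtain
\begin{equation}\label{eq:almost}
\Ric_\bb=-16\,G_1\,g,\qquad G_2=\tfrac1{48}\nabla^2G_1(v,v)-\tfrac1{384}\tr R_v^2 .
\end{equation}
Since $G_1$ is concircular, it follows that \emph{$\tr R_v^2$ does not depend on the unit vector $v\in T_mM$}. This is no restriction on a surface, so surfaces need a separate argument.

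\begin{lem}\label{lem:surface}
If $d=2$ then the Gauss curvature $K$ is constant.
\end{lem}

\begin{proof}
Work near the diagonal in an oriented neighbourhood. By \eqref{eq:almost}, $\bb$ is conformal, hence holomorphic. Let $\eta$ be $n$ rotated through a right angle, and put
\[
N=(\eta,0),\quad N'=(0,Q_*\eta),\quad p=\Delta_x\rho,\quad q=\Delta_y\rho,\quad t=\|B\|_1 .
\]
Since $Q_*$ reverses orientation, $V=(n,0)-iN$ and $W=(0,n')+iN'$ are of type $(1,0)$. With $D=L-\cL_x-\cL_y$,
\[
\nabla^2F(V,W)\quad=\quad DF+i\,\cC_\eta F .
\]
By Corollary \ref{cor:formal}, the formal tensor $\Psi=\partial_x\partial_y\Phi$, formed with holomorphic derivatives, has the \emph{real} component $\omega=\Psi(V,W)=D\Phi$. Covariant differentiation acts on this component as $d-i\alpha$, where $\alpha$ is the sum of the angular velocities of $n$ and $n'$. This $1$-form vanishes on $(n,0)$ and $(0,n')$, and
\[
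\alpha(N)=p+t,\qquad\alpha(N')=-(q+t).
\]

Write $\equiv$ for equality modulo $c\,\omega$, with $c$ a smooth function independent of $k$. Apply $\partial_x\partial_y$ to $(\cL_x+\cL_y)\Phi+\omega=2k^2\Phi$. By Bochner's formula and the holomorphy of $\bb$, each $\cL$ becomes half a connection Laplacian, plus $\nabla_\bb$, plus multiplication by a function. The imaginary part of the resulting equation is
\[
\cC_\eta\omega-(p+t)N\omega+(q+t)N'\omega\quad\equiv\quad0 .
\]
Also $(\nabla^2_{\bar V,\bar W}\Psi)(V,W)=\Delta_x\Delta_y\Phi$ is real. Modulo a multiple of $\omega$ it equals $\nabla^2\omega(\bar V,\bar W)+(p+t)\bar W\omega+(q+t)\bar V\omega$, and so
\[
-\cC_\eta\omega+(q+t)N\omega-(p+t)N'\omega\quad\equiv\quad0 .
\]
Adding gives $(q-p)\,\eta^+\omega\equiv0$. Write $\omega=k^2e^{-k\rho}a_0(1+w_1/k+w_2/k^2+\cdots)$. Since $\eta^+\rho=0$, comparison of powers of $k$ yields
\begin{equation}\label{eq:wj}
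(q-p)\,\eta^+w_1\;=\;(q-p)\,\eta^+w_2\;=\;0 .
\end{equation}

From $e^{k\rho}D(e^{-k\rho}F)=(k^2+kt)F-2k\partial_\rho F+DF$ we read off
\[
w_1=a_1/a_0+t+2\partial_\rho G,\qquad w_2=(a_2+ta_1-2\partial_\rho a_1+Da_0)/a_0 .
\]
Now $t=1/\rho+K\rho/6+O(\rho^2)$ and $a_1=-G_1\rho+O(\rho^2)$, while $a_2$ and $Da_0$ are $O(\rho)$. Thus
\[
w_1=1/\rho+(3G_1+K/6)\rho+O(\rho^2),\qquad w_2=G_1+O(\rho).
\]
The Jacobi equation gives $q-p=\frac16\rho^2\,dK(v)+O(\rho^3)$. If $dK\neq0$ at some $m$, choose $v$ so that $dK(v)$ and $dK(\eta)$ are both nonzero. Then \eqref{eq:wj} gives $dG_1(\eta)=0$ and $d(3G_1+K/6)(\eta)=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:localrigid}
Under {\OMC}, one of the following holds.
\begin{itemize}
\item[(a)] $M$ has constant curvature, and $\bb$ lifts to a M\"obius vectorfield on the universal cover.
\item[(b)] $d\ge4$, the metric and drift are real-analytic, $\Ric_\bb=\kappa g$ for a constant $\kappa$, $\tr R_v^2$ is constant, and $\beta$ is a function of $\rho$ alone.
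\end{itemize}
\end{thm}

\begin{proof}
Suppose first that the curvature is constant. By \eqref{eq:almost}, $\bb$ is conformal and has concircular divergence. For $d\ge3$ it is M\"obius by Liouville's theorem. For $d=2$ write it as a holomorphic vectorfield $f(\zeta)\partial_\zeta$ in a stereographic coordinate. The $(2,0)$ part of the Hessian of its divergence is $f'''$, so $f$ is a polynomial of degree at most two. Thus (a) holds.

The curvature is constant if $d=2$, by Lemma \ref{lem:surface}. If $d=3$, then $R_v$ is conjugate to the compression to $v^\perp$ of a symmetric map $\mathcal K$ of $T_mM$, so
\[
\tr R_v^2\quad=\quad\tr\mathcal K^2-2|\mathcal Kv|^2+\langle\mathcal Kv,v\rangle^2 .
\]
Evaluating at eigenvectors shows that $\mathcal K^2$ is scalar. Then $\langle\mathcal Kv,v\rangle^2$ is independent of $v$, so $\mathcal K$ is scalar. Schur's lemma gives constant curvature.

Let $d\ge4$, and suppose that some $G_j$ is nonconstant. By Lemma \ref{lem:concircular}, the first such function $\mu$ satisfies $\nabla^2\mu=\nu g$. The Ricci identity gives
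\[
R(\xi,\xi')\nabla\mu=d\nu(\xi)\,\xi'-d\nu(\xi')\,\xi,\qquad(d-1)\nabla\nu=-\Ric(\nabla\mu).
\]
So $(\nabla\mu,\nu)$ solves a linear differential equation along curves, and $\nabla\mu\ne0$ on a dense set. There we have $\nabla\nu=-K_0\nabla\mu$ for some function $K_0$. Hence $u=\nabla\mu/|\nabla\mu|$ lies in the nullity of the difference $\mathcal W$ between $R$ and the tensor of constant curvature $K_0$. For a unit vector $w\perp u$ and $v=u\cos\theta+w\sin\theta$,
\[
\tr R_v^2\quad=\quad(d-1)K_0^2+2K_0\sin^2\theta\,\tr\mathcal W_w+\sin^4\theta\,\tr\mathcal W_w^2 .
\]
This is independent of $\theta$, so $\mathcal W=0$. By continuity and Schur's lemma the curvature is constant.

Otherwise all the $G_j$ are constant. By \eqref{eq:almost}, $\Ric_\bb=\kappa g$ and $\tr R_v^2$ is constant. This soliton equation and its consequence $\Delta\bb+\Ric(\bb)=0$ form an analytic elliptic system in harmonic coordinates, so $g$ and $\bb$ are analytic (compare \cite{DK}). Then $\beta(m,v,\cdot)$ is analytic, with Taylor coefficients independent of $(m,v)$. This gives (b).
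\end{proof}

\subsection{The cut locus}

\begin{lem}\label{lem:cut}
At every simple cut pair, $Q_1n_2=n_2'$.
\end{lem}

\begin{proof}
Use normal coordinates $\zeta\in T_xM\times T_yM$ at the pair $z_0$, and let $\ell_i=d\rho_i(z_0)$. By Lemma \ref{lem:asymp}, the functions $e^{k\rho(z_0)}\phi_k(\zeta/k)$ have a local weak-$*$ limit point $F$, bounded above and below by constant multiples of $e^{-\min(\ell_1,\ell_2)}$. By \eqref{eq:super} and \eqref{eq:system},
\begin{equation}\label{eq:blow}
\tfrac12\Delta F+\langle Q,\nabla_y\nabla_xF\rangle\;\le\;2F\qquad\text{for every constant isometry }Q ,
\end{equation}
with equality for $Q=Q_1$ on $\{\ell_1<\ell_2\}$. These relations are linear with constant coefficients. Average $e^{\ell_1}F$ over large cubes of translations preserving $s=\ell_2-\ell_1$, and take another limit point. We may then assume that $F=e^{-\ell_1}\chi(s)$, where $\chi$ is comparable to $\max(1,e^{-s})$.

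Identify the two tangent spaces by $Q_1$, so that $n_1=n_1'=:n$. Put $\alpha=n_2-n$ and $\alpha'=n_2'-n$. These are nonzero and satisfy $2\langle n,\alpha\rangle=-|\alpha|^2$ and $2\langle n,\alpha'\rangle=-|\alpha'|^2$. In particular $\alpha+\alpha'\ne0$. For $Q=Q_1$, the difference of the two sides of \eqref{eq:blow} acts on $e^{-\ell_1-\theta s}$ as multiplication by
\[
\tfrac12|2n+\theta(\alpha+\alpha')|^2-2\;=\;\tfrac12|\alpha+\alpha'|^2\,\theta(\theta-\theta_*),\qquad\theta_*=\frac{2(|\alpha|^2+|\alpha'|^2)}{|\alpha+\alpha'|^2}\ge1 .
\]
Hence $e^{\theta_*s}\chi'$ is nonincreasing on $\R$ and constant on $s>0$. That constant is negative, since otherwise $\chi$ would be nondecreasing, whereas $\chi\to\infty$ at $-\infty$. So $\chi=c_1+c_2e^{-\theta_*s}$ on $s>0$, with $c_2>0$.

On $s>0$ the identity maximizes the left side of \eqref{eq:blow} over all isometries. Therefore
\[
e^{\ell_1}\nabla_y\nabla_xF\;=\;c_1\,n\otimes n+c_2e^{-\theta_*s}\,p'\otimes p,\qquad p=n+\theta_*\alpha,\quad p'=n+\theta_*\alpha' ,
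\]
is symmetric and positive semidefinite. Now $|p|=|\theta_*n_2-(\theta_*-1)n|\ge1$, likewise $|p'|\ge1$, and $|p+p'|=2$. Symmetry makes $p$ and $p'$ parallel. If they pointed in opposite directions, semidefiniteness would make both parallel to $n$. This would give $n_2=n_2'=-n$ and so $p=p'$, a contradiction. Thus they point the same way, and the bounds on their lengths force $p=p'$. Hence $n_2=n_2'$.
\end{proof}

\begin{lem}\label{lem:closed}
Let $y$ be a nearest cut point of $x$, at distance $\rho$, and suppose that it is not conjugate to $x$ along any minimal geodesic. Then $x$ and $y$ are opposite points of a closed geodesic of length $2\rho$. For every $\eta\perp n_1$, the Jacobi field on the first half with end values $\eta$ and $-Q_1\eta$ extends periodically. Moreover, $M$ has conjugate points.
\end{lem}

\begin{proof}
By Klingenberg's lemma \cite[Chapter 13]{dC}, $z_0=(x,y)$ is a simple cut pair with $n_2'=-n_1'$. Lemma \ref{lem:cut} gives $n_2=-n_1$, so the geodesic closes smoothly. Put $F=\rho_1+\rho_2$, so that $dF(z_0)=0$.

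Near $z_0$ the hypersurface $\{\rho_1=\rho_2\}$ consists of simple cut pairs. On it, Lemma \ref{lem:cut} gives $\eta^-F=0$, with $\eta^-$ formed from $Q_1$. Its tangent space at $z_0$ contains every displacement $V$ normal to the geodesic at both ends. Differentiating, $\nabla^2F(V,\eta^-)=0$ for all such $V$. This Hessian is the index form of the closed geodesic on Jacobi fields broken at $x$ and $y$. So the field with values $\eta$, $-Q_1\eta$ has no jumps in its derivative, and is periodic.

Let $\mathcal J$ be the Jacobi tensor formed by these fields, with $\mathcal J(0)=I$ and $\mathcal J(\rho)=-Q_1$. The matrix $A(s)^{-1}\mathcal J(s)$, $0<s\le\rho$, has symmetric derivative $-(A^\top A)^{-1}$. At $s=\rho$ it equals $-B^\top Q_1=-|B|$, which is symmetric and negative definite. As $s\downarrow0$ it is asymptotic to $I/s$. It is therefore singular at some intermediate $s$. So a nonzero periodic Jacobi field vanishes at $s$, and again at $s+2\rho$.
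\end{proof}

\subsection{Classification}

A \emph{Blaschke manifold} is a compact manifold whose injectivity radius equals its diameter. We use two results about them.
\begin{itemize}
\item The Allamigeon--Warner theorem \cite[Chapter 5]{Be}: a complete simply connected manifold is Blaschke if every geodesic has a first conjugate point, always at the same distance and with the same multiplicity.
\item The Blaschke theorem \cite{OAI}: a Blaschke manifold is, up to scale, a compact rank-one symmetric space. For spheres this is classical; see \cite{Be}.
\end{itemize}

\begin{lem}\label{lem:blaschke}
In case (b) of Theorem \ref{thm:localrigid}, either $M$ has no conjugate points or its universal cover is a Blaschke manifold.
\end{lem}

\begin{proof}
Along any geodesic, the function $\beta(m,v,\cdot)$ continues analytically until the two ends first become conjugate. Up to that point
\[
\beta\quad=\quad\partial_\rho\log\det A-\|A^{-1}\|_1+\text{(a bounded drift term)},
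\]
where $A$ is the Jacobi tensor from one end evaluated at the other. So $\beta\to-\infty$ there. As $\beta$ is the same function of $\rho$ for all $(m,v)$, every geodesic has the same first conjugate distance $\rho_c$.

Suppose that $\rho_c<\infty$. Let $J$ be a normal Jacobi field vanishing at both ends of a segment of length $\rho_c$. Translate the segment along its geodesic, carrying $J$ with it in a parallel frame. The index form stays nonnegative and is initially zero, so $\int\langle R'J,J\rangle=0$, where $R'$ is the covariant derivative of $R_{\dot\gamma}$. The integrand is the derivative of $|J'|^2+\langle R_{\dot\gamma}J,J\rangle$. Thus $|J'|$ has the same value at both ends.

If the multiplicity is $\ell$, it follows that $\ell$ singular values of $A$ are asymptotic to $\rho_c-\rho$, while the others stay away from zero. Hence $\beta\sim-2\ell/(\rho_c-\rho)$, so $\ell$ is the same for all geodesics. The Allamigeon--Warner theorem now applies to the universal cover.
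\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $d\ge2$, with $M$ complete and the diffusion non-explosive. Then {\OMC} holds in each of the following cases:
\begin{itemize}
\item[(i)] $M$ is $\R^d$, $\Sph^d$ or $\Hyp^d$, up to scale, and $\bb$ is a M\"obius vectorfield;
\item[(ii)] $M$ is a rank-one symmetric space and $\bb$ is a Killing vectorfield.
\end{itemize}
Conversely, if {\OMC} holds and neither (i) nor (ii) does, then
\begin{itemize}
\item[(iii)] $d\ge4$; $M$ is diffeomorphic to $\R^d$, has no conjugate points and is not locally symmetric; $(M,g,\bb)$ is a Ricci soliton whose coarse Ricci curvature depends only on distance; and the diffusion is not reversible with respect to a finite measure.
\end{itemize}
\end{thm}

\begin{proof}
Sufficiency is contained in Theorems \ref{thm:mobius} and \ref{thm:rankone}. Assume {\OMC} and apply Theorem \ref{thm:localrigid}.

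\textbf{Step 1.} \emph{Locally symmetric spaces in case (b).} Formula \eqref{eq:symbeta}, with the eigenvalues of $R_v$, gives the driftless part of $\beta$ on any locally symmetric space. The drift changes only the term linear in $\rho$, because $\Ric_\bb=\kappa g$ and $\Ric$ is parallel. The odd Taylor coefficients of $\tan$ are nonzero, so $\tr R_v^j$ is constant for every $j\ge2$. Hence the spectrum of $R_v$ is constant, and $M$ is flat or of rank one. It is then Einstein, so $\bb$ generates local homotheties, and these are isometries unless $M$ is flat.

\textbf{Step 2.} \emph{Manifolds with conjugate points.} The universal cover is a compact rank-one symmetric space. This is clear in case (a) and in the situation of Step 1. Otherwise it follows from Lemma \ref{lem:blaschke} and the Blaschke theorem. If $M$ is simply connected, we have (i) or (ii).

If not, normalize the least sectional curvature to $1$. The diameter $D$ of the cover is $\pi$ for the sphere and $\pi/2$ otherwise, and is also the conjugate distance. A deck transformation moves points by at most $D$. So the nearest cut point of any $x$ is at a distance $\rho\le D/2$, and Lemma \ref{lem:closed} applies. On a locally symmetric space the periodic fields in that lemma vanish at the midpoint of the segment. One of them corresponds to the eigenvalue $1$ of $R_v$, and this forces $\sin2\rho=0$. Hence $D=\pi$ and $\rho=\pi/2$ for every $x$, so the only nontrivial deck transformation is the antipodal map. Thus $M$ is real projective space. A M\"obius vectorfield invariant under the antipodal map is Killing, so (ii) holds.

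\textbf{Step 3.} \emph{Manifolds without conjugate points.} By Lemma \ref{lem:closed} there are no cut points, so $\exp_x$ is a diffeomorphism. If $M$ is locally symmetric, we have (i) or (ii). Otherwise all of (iii) is established apart from its last assertion.

Suppose then that $\bb=-\frac12\nabla f$ with $\int e^{-f}<\infty$, so that $\Ric+\nabla^2f=\kappa g$. The constant $\tr R_v^2$ is positive, since $M$ is not flat, and it bounds the curvature. As the injectivity radius is infinite, $M$ has infinite volume. We use the standard identities for gradient solitons \cite{CLN}, with $\mathsf s$ the scalar curvature:
\begin{gather*}
R(\xi,\xi')\nabla f=(\nabla_{\xi'}\Ric)\xi-(\nabla_\xi\Ric)\xi',\qquad
\mathsf s+|\nabla f|^2-2\kappa f=\text{constant},\\
\Delta\mathsf s-\langle\nabla f,\nabla\mathsf s\rangle=2\kappa\mathsf s-2|\Ric|^2 .
\end{gather*}
Shi's derivative estimates \cite{CLN}, applied to the self-similar Ricci flow, bound $\nabla\Ric$. The first identity, together with $\tr R_v^2=\text{constant}>0$ for $v=\nabla f/|\nabla f|$, then bounds $\nabla f$. If $\kappa\ne0$, the second identity shows that $f$ is bounded. If $\kappa=0$, integrating the third against $e^{-f}$ gives $\Ric=0$, and the first then gives $\nabla f=0$. In both cases $\int e^{-f}=\infty$, a contradiction.
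\end{proof}

\begin{cor}
Let $d\ge2$ and $\bb=-\frac12\nabla f$, with $\int e^{-f}<\infty$. Then {\OMC} holds if and only if the stationary distribution is one of the following:
\begin{itemize}
\item an isotropic Gaussian law on $\R^d$;
\item a von Mises--Fisher law on $\Sph^d$, with density proportional to $e^{c\cos\dist(o,\cdot)}$;
\item a hyperboloid law on $\Hyp^d$, with density proportional to $e^{-c\cosh\dist(o,\cdot)}$, $c>0$;
\item the uniform law on a compact rank-one symmetric space.
\end{itemize}
Here the curvature is normalized to $\pm1$ in the second and third cases.
\end{cor}

\begin{proof}
In case (i), $\nabla f$ is M\"obius exactly when $f$ is concircular. Up to a constant, $f$ is then $c|x|^2+\langle a,x\rangle$ on $\R^d$, and an ambient linear function on $\Sph^d$ or $\Hyp^d$. Integrability leaves the first three families. In case (ii), a gradient Killing vectorfield is parallel and hence zero, and finite volume forces compactness.
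\end{proof}

\section{Conclusion}

Optimality among Markovian couplings, like maximality, places severe constraints on an elliptic diffusion in dimension two or more. Weakening maximality to optimality enlarges the admissible drifts from similarities to M\"obius transformations, and the admissible geometries from the model spaces to the rank-one symmetric spaces.

The converse direction uses only that, from each pair, one coupling maximizes $\E[e^{-u\tau}]$ for all large $u$. So Theorem \ref{thm:main} applies equally to simultaneous optimization of Laplace transforms, a variant also raised in \cite{BK}.

Two questions remain. The first is whether case (iii) is empty. This is now a purely geometric problem, which resembles the classification of non-compact harmonic manifolds, with the trace norm of the inverse Jacobi tensor entering alongside its determinant. The second is whether {\OMC} can be weakened to optimality from an open set of pairs, as in the local perturbation condition of \cite{BK}. The proofs above use all pairs, both for the curvature identities and at the cut locus.

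\end{document}
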